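\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bx}{\operatorname{Box}}

\begin{document}
\title[Logarithmic versions of Margulis' conjecture and GLC]{On logarithmic versions of Margulis' conjecture and of the generalized Littlewood conjecture}
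\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Cassels, Swinnerton-Dyer and Margulis says that for $n\ge3$ the product of the coordinates stays away from zero on the nonzero vectors of a lattice in $\bR^n$ only if the lattice comes from a number field. Shapira's generalized Littlewood conjecture (GLC) is a counterpart for grids in $\bR^d$. The exceptions to both are known to have no dimension transverse to the diagonal group. We prove that the exceptions have full Hausdorff dimension once the product is multiplied by $\log^{n-2}$, respectively $\log^{d-1}$, of the size of the vector. These exponents are smaller by one than those at which the exceptional sets become large in measure, and there is no loss of an iterated logarithm. The proof combines a bilinear estimate for two commuting root directions with a Cantor construction that prunes the future digits of each root coordinate in advance.
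\end{abstract}
\maketitle
\tableofcontents

\section{Notation and results}
Let $X_n$ be the space of unimodular lattices in $\bR^n$ and $A_n$ the group of positive diagonal matrices of determinant one. Let $Y_d$ be the space of \emph{grids} $y=x+u$, with $x\in X_d$ and $u\in\bR^d$. For an integer $q$ put $qy=x+qu$. We write $N(v)$ for the product of the coordinates of a vector $v$ and $\|v\|$ for its supremum norm. Our subject is the following pair of conjectures.

\begin{conjecture}[\cite{CaSD}, \cite{Ma}]\label{conjM}
If $n\ge3$ and $x\in X_n$ satisfies $\inf_{0\ne v\in x}|N(v)|>0$, then $A_nx$ is compact.
\end{conjecture}
\begin{conjecture}[GLC, \cite{Sh}]\label{conjG}
If $d\ge2$ and $y\in Y_d$, then $\inf\{q|N(w)|:q\ge1,\ w\in qy\}=0$.
\end{conjecture}

Littlewood's conjecture is GLC for the translates of $\bZ^2$, and Conjecture \ref{conjM} implies GLC \cite{Sh}. Einsiedler, Katok and Lindenstrauss \cite{EKL} proved that the lattices with $\inf|N(v)|>0$ form a set of dimension $n-1=\dim A_n$. Shapira \cite{Sh} proved that the exceptions to GLC have dimension at most $d-1=\dim A_d$. We ask how much the conjectures can be strengthened before this rigidity is lost.

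\begin{definition}
Let $\lambda\ge0$. A lattice $x\in X_n$ is \emph{$\lambda$-admissible} if
$$\inf_{0\ne v\in x}|N(v)|\,\bigl(\log(2+\|v\|)\bigr)^{\lambda}>0.$$
A grid $y\in Y_d$ is \emph{$\lambda$-admissible} if
$$\inf_{q\ge1,\ w\in qy}q\,|N(w)|\,\bigl(\log(1+q+\|w\|)\bigr)^{\lambda}>0.$$
\end{definition}

Almost every lattice is $\lambda$-admissible when $\lambda>n-1$ (Skriganov \cite{Sk}), and almost none is when $\lambda\le n-1$ (Kleinbock and Margulis \cite{KM}). For grids, the Borel--Cantelli lemma applies when $\lambda>d$. Our main results gain a full power of the logarithm.

\begin{theorem}\label{thmX}
Let $n\ge3$. In every nonempty open subset of $X_n$, the $(n-2)$-admissible lattices have Hausdorff dimension $n^2-1=\dim X_n$.
\end{theorem}
\begin{theorem}\label{thmY}
Let $d\ge2$. In every nonempty open subset of $Y_d$, the $(d-1)$-admissible grids have Hausdorff dimension $d^2+d-1=\dim Y_d$.
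\end{theorem}

For example, the products $F$ of three real linear forms which satisfy $|F(v)|\gg1/\log(2+\|v\|)$ on $\bZ^3\setminus\{0\}$ form a set of full dimension. In dynamical terms we have the following.

\begin{corollary}
Let $n\ge3$. For $x$ in a subset of $X_n$ of full Hausdorff dimension and all $a\in A_n$, every nonzero vector of $ax$ has length $\gg_x(1+\|\log a\|)^{-(n-2)/n}$.
\end{corollary}
\begin{proof}
If $\|av\|<1$, then $\log(2+\|v\|)\ll1+\|\log a\|$. Also $\|av\|^n\ge|N(v)|$.
\end{proof}

Earlier constructions of this kind concern the grids $\bZ^d+\alpha$. There one cone in $A_{d+1}$ and one abelian group of perturbations are involved. Write $\langle\cdot\rangle$ for the distance to $\bZ$. Bugeaud and Moshchevitin \cite{BM}, using the method of Peres and Schlag \cite{PS}, found a set of full dimension of pairs with $q\langle q\alpha_1\rangle\langle q\alpha_2\rangle\gg(\log q)^{-2}$. Badziahin \cite{Ba} replaced $(\log q)^2$ by $\log q\log\log q$, and Fregoli and Kleinbock \cite{FK} obtained $(\log q)^{d-1}\log\log q$ for all $d$. Badziahin and Velani \cite{BV} proposed $\log q$ as the true threshold for pairs. We know of no earlier construction of a set of full dimension in $X_n$ below the threshold of \cite{Sk,KM}.

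We expect the exponents in our theorems to be best possible. Up to height $2^T$ one has to keep about $T^{n-1}$ boxes of volume $T^{-\lambda}$ free of lattice points, and only $O(T)$ digits of the lattice are available for this. The two counts balance at $\lambda=n-2$. This is a heuristic: we do not prove optimality. Our results also do not decide either conjecture, and Theorem \ref{thmY} makes no claim about the grids over a prescribed lattice.

Let us describe the proof. Whether a given box contains a lattice point depends on the last digits of one root coordinate $\theta$, but also on earlier digits of a second root coordinate $\beta$ which commutes with $\theta$. We show that this event is almost uncorrelated with every \emph{product} of a condition on $\theta$ and a condition on $\beta$ (Proposition \ref{bilinear}). We can therefore keep a tree of possible future digits for $\theta$ and prune it when the digits of $\beta$ are chosen (Proposition \ref{cantor}). Each pruning costs a constant factor, however thin the tree has already become. This avoids the iterated logarithm that comes with the local lemma method of \cite{PS}. Our trees are in the spirit of the Cantor sets of \cite{BV}. From \cite{Ba,FK} we take the idea of using the inequalities already secured in order to count lattice points at the next scale. Interaction between different root directions is also the theme of the measure rigidity in \cite{EKL}, which we do not use.

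\section{Preparations}
\subsection{Boxes} We put $e(u)=e^{2\pi iu}$, $\hat V(\xi)=\int V(u)e(-u\xi)\,du$ and $\check V(\xi)=\hat V(-\xi)$. Unless stated otherwise, $C$ and the implied constants depend only on the dimension. For $\gamma\in(0,\infty)^n$ let $\Bx(\gamma)=\prod_k(-\gamma_k,\gamma_k)$ and $\gamma^{-1}=(\gamma_k^{-1})_k$.

\begin{lemma}\label{boxes}
Let $L\subset\bR^n$ be a lattice of covolume $1/p$ with no nonzero point in $\Bx(\gamma)$, where $\prod\gamma_k=1$. Then
\begin{enumerate}
\item every translate of $\Bx(Cp^{-1}\gamma)$ meets $L$;
\item the dual lattice $L^*$ has no nonzero point in $\Bx(C^{-1}p\gamma^{-1})$;
\item every translate of $\Bx(C\gamma^{-1})$ meets $L^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $\gamma=(1,\dots,1)$. The successive minima satisfy $\lambda_1(L)\ge1$, so $\lambda_n(L)\le1/p$ by Minkowski's second theorem. Mahler's theorem gives $\lambda_1(L^*)\lambda_n(L)\asymp1\asymp\lambda_n(L^*)\lambda_1(L)$; see \cite[Ch.~VIII]{Ca}. The covering radius of a lattice is $O(\lambda_n)$.
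\end{proof}

We shall also use the following \emph{counting principle}. If $K$ is a symmetric convex body all of whose translates meet $L$, then $K$ contains a fundamental domain. Hence every translate of $K$ contains $O(\operatorname{vol}K/\operatorname{covol}L)$ points of $L$.

\subsection{Digits}\label{digits} A \emph{root} is a pair $(k,l)$ of distinct indices in $\{1,\dots,n\}$, and $E_{kl}$ is the corresponding elementary matrix. Let $\Phi$ be the set of all roots (in \S\ref{grids}, of all roots with $k\ne n$) and $D=|\Phi|$. We regard $z\in[0,1)^\Phi$ as a matrix with zeros outside $\Phi$.

Let $Q$ be a large integer and
$$t_j=Qj^2.$$
An interval of \emph{level} $j$ is a half-open dyadic interval of length $2^{-t_j}$ in $[0,1)$. A cube of level $j$ is a product of $D$ such intervals. Let $Z_j$ be obtained from $z$ by keeping only the binary digits in the positions $(t_{j-1},t_j]$. For a small constant $\eps=\eps(n)>0$ put
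$$g(z)=\cdots(1+\eps Z_3)(1+\eps Z_2)(1+\eps Z_1),\qquad\Lambda(z)=2g(z)\bZ^n.$$
Then $g(z)=1+O(\eps)$, so $\Lambda(z)$ has covolume $\asymp1$ and its nonzero vectors have length at least $1$. Let $M(z)$ be obtained from $g(z)$ by dividing each row by its diagonal entry. We view $M(z)$ as a point of $\bR^\Phi$.

\begin{lemma}\label{products}
\begin{enumerate}
\item If $z,z'$ lie in the same cube of level $j$, then
$$g(z')g(z)^{-1}=1+\eps(z'-z)+O(\eps^24^{-t_j}),$$
with an implied constant independent of $\eps$.
\item For $j\ge1$, the preimage under $M$ of a ball of radius $2^{-t_j}$ meets at most $C^j$ cubes of level $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h_j=(1+\eps Z_j)\cdots(1+\eps Z_1)$. Then $g(z)h_j^{-1}=1+\eps\sum_{k>j}Z_k+O(\eps^24^{-t_j})$, which gives (1). For (2), let $M_0$ be the center of the ball, and suppose $Z_1,\dots,Z_{k-1}$ are given, with $k\le j$. Dividing each row of $M_0h_{k-1}^{-1}$ by its diagonal entry gives $1+\eps Z_k+O(2^{-t_k})$. The entries of $Z_k$ are multiples of $2^{-t_k}$, so there are $O(1)$ possibilities for $Z_k$.
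\end{proof}

\subsection{A technical lemma} The next lemma is proved in the appendix. Let $n\ge3$, $0<p\le1$, and $S\ge(C/p)^C$ with $C$ large. Put
$$\kappa=S^{-1/(n+3)},\qquad\zeta=\kappa^{2^{-n-7}},$$
and write $A\lessapprox B$ for $|A|\ll p^{-O(1)}B$. For $\xi=(\xi_0,\dots,\xi_{n-1})\in\bR^n$ put $|\xi|_*=\max(|\xi_0|,|\xi_1|,|\xi_2|)$.

\begin{lemma}\label{ridge}
Let $\Gamma\subset\bR^n$ be a lattice with the following properties.
\begin{itemize}
\item[(a)] For some $\rho$ with $S^{-1/3}\lessapprox\rho\le S^{-1/3}$, no nonzero $\xi\in\Gamma$ has $|\xi|_*<\rho$ and $|\xi_k|<1$ for all $k\ge3$.
\item[(b)] Some $w\in\Gamma$ has $|w-(3\kappa,\kappa,0,\dots,0)|_*\lessapprox\kappa^2$ and $w_k\lessapprox\kappa$ for $k\ge3$.
\end{itemize}
Let $W$ be smooth and supported in $\{\frac14\le|\lambda|\le4\}$. Let $A$ be a Lipschitz function of $(\xi_1,\dots,\xi_{n-1})$ supported in $[-4,4]^{n-1}$. Let $\chi$ be a unitary character of $\bR^n$, $\Gamma'$ a translate of $\Gamma$, and $\kappa^{-1}\le Y\le S$. Then for all measurable $f,h:[-1,1]\to[0,1]$,
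$$\sum_{\xi\in\Gamma',\ |\xi|_*\ge\rho}A(\xi)\chi(\xi)\iint\check W\bigl(Y(\xi_0+s\xi_1+t\xi_2)\bigr)f(s)h(t)\,ds\,dt\ \lessapprox\ \frac SY\,\zeta .$$
The implied constant may depend on the Lipschitz constant of $A$ and on the $C^3$ norm of $W$.
\end{lemma}

\section{The set of admissible lattices}
We first state an analytic and a combinatorial proposition, then deduce Theorem \ref{thmX}, and then prove the propositions.

Fix distinct indices $o,a$ and put
$$\cU=\{u\in\bR^n:\tfrac12\le|u_o|\le3,\ |u_k|\le3\text{ for }k\ne o\}.$$
Let $H$ be a set of indices. Call a lattice \emph{$(S,H)$-sparse} if it has no nonzero point in $\Bx(\gamma)$ whenever $\prod\gamma_k=1$, $S^{-1}\le\gamma_k\le S$ for $k\in H$, and $S^{-1}\le\gamma_k\le1$ for $k\notin H$. By Minkowski's theorem such a lattice has covolume at least $1$.

\begin{proposition}\label{bilinear}
There are $C,\kappa_0>0$, depending only on $n$, with the following property. Let $L\subset\bR^n$ be an $(S,H)$-sparse lattice of covolume $1/p$, where $S\ge(C/p)^C$ is a power of $2$. Let $L'$ be a translate of $L$.
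\begin{enumerate}
\item If $n\ge2$ and $H=\{a\}$, then the set of $s\in[-1,1]$ for which $(1+SsE_{ao})L'$ meets $\cU$ has measure at most $Cp$.
\item Let $n\ge3$. Suppose that $\beta=(a,o')$ with $o'\ne o$ and $H=\{a\}$ (the \emph{row case}), or that $\beta=(b,o)$ with $b\ne a$ and $H=\{k:k\ne o\}$ (the \emph{column case}). Let $\Omega$ be the set of $(s,t)\in[-1,1]^2$ for which $(1+SsE_{ao}+StE_\beta)L'$ meets $\cU$. Then for all measurable $f,h:[-1,1]\to[0,1]$,
$$\iint_\Omega f(s)h(t)\,ds\,dt\le Cp\int f\int h+S^{-\kappa_0}.$$
\end{enumerate}
\end{proposition}

Put $\ell_J=\lfloor\sqrt2J+1\rfloor$; thus $\ell_9=13$. A pair $(I,J)$ with $10\le J\le I\le\ell_J$ is \emph{inner} if $I\le\sqrt2(J-2)$, and \emph{outer} otherwise. Pairs with $I\le J+1$ are inner. A subset of $[0,1)^\Phi$ has \emph{type} $(\theta;I,J)$ if it is a union of boxes whose $\theta$-side has level $I$ and whose other sides have level $J$.

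\begin{proposition}\label{cantor}
There are $\delta,C_1>0$, depending only on $D$, with the following property. Let $Q>D$. For distinct $\theta,\beta\in\Phi$ and $10\le J\le I\le\ell_J$ let $\cE^{\theta\beta}_{IJ}$ be a set of type $(\theta;I,J)$. Let $\cZ=\bigcup_\theta\cZ^\theta$, with $\cZ^\theta$ of type $(\theta;13,9)$. Assume:
\begin{itemize}
\item[(C1)] If $(I,J)$ is inner, then for all intervals $U,U'$ of levels $I-2$ and $J-2$, all values of the coordinates other than $z_\theta,z_\beta$, and all measurable $f:U\to[0,1]$, $h:U'\to[0,1]$,
$$\int_U\int_{U'}1_{\cE^{\theta\beta}_{IJ}}f(z_\theta)h(z_\beta)\,dz_\beta\,dz_\theta\le\delta\int f\int h+2^{-C_1J}|U||U'|.$$
\item[(C2)] If $(I,J)$ is outer, then for every interval $U$ of level $I-2$ and all values of the coordinates other than $z_\theta$, $\int_U1_{\cE^{\theta\beta}_{IJ}}\,dz_\theta\le\delta|U|$.
\item[(C3)] The Lebesgue measure of $\cZ$ is at most $\delta$.
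\end{itemize}
Then there is a probability measure $\gm$ on $[0,1)^\Phi$ which vanishes on $\cZ$ and on every $\cE^{\theta\beta}_{IJ}$, and which gives each cube of level $j$ mass $\ll_Q2^{-D(1-1/Q)t_j}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmX}]
Let $c=c_0/Q$. The constant $c_0=c_0(n)$ will be small, and $Q$ is then any sufficiently large integer. For integers $r\ge0$ put
$$\omega(r)=\lceil\log_2((r+1)^{n-2}/c)\rceil,\qquad p_r=2^{-\omega(r)}.$$
We look for $z$ such that for every $r\ge0$,
\begin{equation}\label{goal}
|N(v)|>p_r\quad\text{for all }v\in\Lambda(z)\text{ with }2^r\le\|v\|<2^{r+1}.
\end{equation}

\emph{Step 1: sites.} A \emph{site} $\sigma$ consists of $r\ge0$, an index $o$, and integers $i_1,\dots,i_n\ge0$ with
$$i_o=0,\qquad\sum i_k=nr+\omega(r).$$
The $i_k$ determine $r$. Put $b_k=2^{r-i_k}$ and $B=\operatorname{diag}(b_k)$, so that $\det B=p_r$. Let $E_\sigma$ be the set of $z$ for which $B^{-1}\Lambda(z)$ contains a vector $u$ with $1\le|u_o|\le2$ and $\|u\|\le2$.

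If \eqref{goal} fails at $r$, then $z\in E_\sigma$ for a site with this $r$. Indeed, take an offending $v$ and $o$ with $|v_o|=\|v\|$. Let $i_k^0\in[0,\infty]$ be the largest integer with $|v_k|\le2^{r+1-i^0_k}$. Then $i_o^0=0$, and $|N(v)|\le p_r$ gives $\sum i_k^0\ge nr+\omega(r)$. So we can choose $i_k\le i_k^0$ with the required sum.

The \emph{depth} of the root $(k,l)$ at $\sigma$ is $i_k-i_l$. The map $R\mapsto B^{-1}RB$ multiplies the $(k,l)$ entry by $2^{i_k-i_l}$. Choose $a$ with $T=i_a$ maximal and put $\theta=(a,o)$. Note that $r<T\le nr+\omega(r)$. Among the indices other than $o,a$, let $b$ maximize and $o'$ minimize $i_k$. Every root other than $\theta$ has depth at most
$$T_2=\max(i_b,\,T-i_{o'}),\qquad\text{and}\qquad T/2\le T_2\le T.$$
Define $I,J$ by $t_{I-1}<T\le t_I$ and $t_{J-1}<T_2\le t_J$. Then $T\le2t_J$ and $1\le J\le I\le\ell_J$.

Let $\hat E_\sigma$ be the smallest set of type $(\theta;I,J)$ containing $E_\sigma$. If $z,z'$ lie in the same box of this type, Lemma \ref{products}(1) and $T\le2t_J$ give
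\begin{equation}\label{fine}
B^{-1}g(z')g(z)^{-1}B=1+O(\eps).
\end{equation}
In particular $B^{-1}\Lambda(z)$ meets $\cU$ for all $z\in\hat E_\sigma$.

\emph{Step 2: the initial sites.} Let $\cZ$ be the union of the $\hat E_\sigma$ with $J\le9$. For these sites $r<T\le t_{13}$. If $z\in\hat E_\sigma$, then some $v\in\bZ^n$ satisfies
$$\|v\|\ll2^r,\qquad|v_o|\gg2^r,\qquad|(Mv)_k|\ll b_k\quad\text{for all }k,$$
for every matrix $M$ within $2^{-t_{13}}$ of $M(z)$. For a given $v$ and $k\ne o$, the $k$-th row of $M$ is thereby confined to a set of measure $O(2^{-i_k})$. There are $O(2^{nr})$ vectors $v$. By Lemma \ref{products}(2) with $j=13$, the set $\hat E_\sigma$ therefore has measure $O(2^{nr-\sum i_k})=O(p_r)$. Summing over the sites,
$$|\cZ|\ll c\sum_{r\le t_{13}}\Bigl(\frac{nr+\omega(r)+1}{r+1}\Bigr)^{n-2}\ll c\,\bigl(Q+(\log(Q/c_0))^{n-1}\bigr)\ll c_0 .$$
This gives (C3).

\emph{Step 3: the other sites.} Let $J\ge10$. Then $r\asymp QJ^2$ and
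\begin{equation}\label{psize}
p_r\asymp c\,(QJ^2)^{-(n-2)}.
\end{equation}
Put $m=\lfloor QJ/2\rfloor$ and $S=2^m$. For large $Q$, $S$ exceeds any fixed power of $QJ/p_r$, uniformly in $J$. Choose a second root by the rule
\begin{equation}\label{rule}
\beta=(b,o)\ \text{ if }i_{o'}>m\text{ and }i_b\ge T-i_{o'},\qquad\beta=(a,o')\ \text{ otherwise}.
\end{equation}
Its depth $T_\beta$ lies in $[T_2-m,T_2]$. Since $t_{J-1}-t_{J-2}\ge3m$, we have $T_\beta-m\ge t_{J-2}$ and $T-m\ge t_{I-2}$.

A \emph{cell} for $\sigma$ is a dyadic box with the following sides. The $\theta$-side has length $2^{m-T}$. If $(I,J)$ is inner, the $\beta$-side has length $2^{m-T_\beta}$. All other sides have level $J$. A cell is \emph{good} if it contains a point $z^0$ which satisfies \eqref{goal} for all smaller values of $r$. Let $E'_\sigma$ be the part of $\hat E_\sigma$ lying in good cells. Let $\cE^{\theta\beta}_{IJ}$ be the union of the $E'_\sigma$ over the sites with the given $\theta,\beta,I,J$. It has type $(\theta;I,J)$.

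Suppose that $z$ avoids $\cZ$ and all the $\cE^{\theta\beta}_{IJ}$. Then \eqref{goal} holds for all $r$. For if $r$ were the first failure, $z$ would lie in some $E_\sigma$ with this $r$. Either $J\le9$ and $z\in\cZ$, or $z$ itself makes its cell good and $z\in E'_\sigma$.

\emph{Step 4: conditions (C1) and (C2).} Fix a good cell and a point $z^0$ as above, and put $L=B^{-1}\Lambda(z^0)$. Its covolume is $\asymp1/p_r$. Since $p_r$ decreases with $r$,
\begin{equation}\label{sparse}
L\cap\Bx(\gamma)=\{0\}\quad\text{whenever }\textstyle\prod\gamma_k=1\text{ and }\gamma_k\le2^{i_k}\text{ for all }k.
\end{equation}
So $L$ is $(S,\{a\})$-sparse. If $\beta=(b,o)$, then $i_k>m$ for all $k\ne o$, and $L$ is $(S,\{k:k\ne o\})$-sparse.

Let $(I,J)$ be inner and let $z$ be in the cell. Then $z,z^0$ lie in the same cube of level $J-2$, and $T\le t_I\le2t_{J-2}$. Put $X=\eps(z_\theta-z_\theta^0)E_\theta+\eps(z_\beta-z_\beta^0)E_\beta$. By Lemma \ref{products}(1), $g(z)g(z^0)^{-1}=1+X+R$, where $R$ is the sum of a matrix with entries $O(\eps2^{-t_J})$ outside the diagonal and the positions $\theta,\beta$, and a matrix with entries $O(\eps2^{-T})$. All entries of $RX$ are $O(\eps2^{-T})$ too. As $X^2=0$, we have $1+X+R=(1+R-RX)(1+X)$. Hence
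\begin{equation}\label{cell}
B^{-1}g(z)g(z^0)^{-1}B=(1+O(\eps))(1+SsE_\theta+StE_\beta),
\end{equation}
where $s=\eps2^{T-m}(z_\theta-z_\theta^0)$ and $t=\eps2^{T_\beta-m}(z_\beta-z_\beta^0)$ lie in $[-1,1]$. By \eqref{fine} and \eqref{cell}, if $z\in\hat E_\sigma$ then $(1+SsE_\theta+StE_\beta)L$ meets $\cU$. So Proposition \ref{bilinear}(2) applies on the cell. Summing over the cells which meet the slice $U\times U'$ in (C1), we get
\begin{equation}\label{onesite}
\int_U\int_{U'}1_{E'_\sigma}\,f\,h\ll p_r\int f\int h+S^{-\kappa_0}|U||U'|.
\end{equation}

If $(I,J)$ is outer, then $I-2\ge J$, so $z,z^0$ lie in the same cube of level $J$. Since $T\le2t_J$, \eqref{cell} holds again, without the $\beta$ term. Proposition \ref{bilinear}(1) gives $\int_U1_{E'_\sigma}\,dz_\theta\ll p_r|U|$.

For given $\theta,\beta,I,J$ there are $O((QJ)^2(QJ^2)^{n-3})$ sites. Indeed, $T$ and $T_2$ each take $O(QJ)$ values, these determine two of the $i_k$, and the other nonzero $i_k$ are at most $t_I$. By \eqref{psize}, the sum of $p_r$ over these sites is $O(cQ)=O(c_0)$. The error terms in \eqref{onesite} add up to at most $2^{-C_1J}|U||U'|$ when $Q$ is large. So (C1) and (C2) hold for small $c_0$.

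\emph{Step 5: dimension.} Let $\gm$ be given by Proposition \ref{cantor}. By Lemma \ref{products}(2), $M_*\gm$ gives a ball of radius $2^{-t_j}$ mass $\ll_QC^j2^{-D(1-1/Q)t_j}$. We have $j=o(t_j)$ and $t_{j+1}/t_j\to1$. By the mass distribution principle, the matrices $M(z)$ with $z$ satisfying \eqref{goal} for all $r$ form a set of dimension at least $D(1-1/Q)$, where $D=n^2-n$.

The lattices $M(z)\bZ^n$ satisfy the inequality defining $(n-2)$-admissibility. This inequality is preserved by invertible diagonal matrices, and the action of $A_n$ contributes $n-1$ further dimensions. Letting $Q\to\infty$ gives dimension $n^2-1$. Admissibility is also preserved on passing to a commensurable lattice. Since $SL_n(\bQ)$ is dense in $SL_n(\bR)$, the same dimension is attained in every open set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bilinear}]
(1) A vector $u\in L'$ can contribute only if $|u_a|\le6S$ and $|u_k|\le3$ for $k\ne a$, and it contributes a set of measure at most $12/S$. Apply Lemma \ref{boxes}(1) with $\gamma_a=S^{1-1/n}$ and $\gamma_k=S^{-1/n}$ otherwise. By the counting principle there are $O(pS)$ such vectors.

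(2) Let $V\ge0$ be an even Schwartz function with $V\ge1$ on $[-3,3]$ and $\hat V$ supported in $(-1,1)$. It suffices to obtain an error term $\lessapprox\zeta\log S$.

\emph{The row case.} Let $\Gamma,\Gamma'$ be the images of $L,L'$ under
$$u\mapsto\xi=(u_a/S,\ u_o,\ u_{o'},\ \text{the other }u_k).$$
In this order of the coordinates, sparseness with $\gamma=(S^{2/3},S^{-1/3},S^{-1/3},1,\dots,1)$ gives (a) of Lemma \ref{ridge}. Lemma \ref{boxes}(1) with $\gamma=(S\kappa^2,\kappa^2,\kappa^2,\kappa,\dots,\kappa)$ shows that $\Gamma$ meets every translate of
\begin{equation}\label{cover}
\Bx\bigl(Cp^{-1}(\kappa^2,\kappa^2,\kappa^2,\kappa,\dots,\kappa)\bigr).
\end{equation}
This gives (b). For a fixed Lipschitz function $A\ge0$ as in Lemma \ref{ridge}, vanishing when $|\xi_1|\le\frac14$, we have
$$1_\Omega(s,t)\le\sum_{\xi\in\Gamma'}A(\xi)V\bigl(S(\xi_0+s\xi_1+t\xi_2)\bigr).$$
Let $Y_0\in[\kappa^{-1},2\kappa^{-1})$ be a power of $2$. A smooth dyadic partition of unity on the Fourier side gives
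$$V(Sx)=\frac{Y_0}SV_0(Y_0x)+\sum_{Y=2Y_0,4Y_0,\dots,S}\frac YS\,\check W_Y(Yx).$$
Here $V_0(x)\ll(1+|x|)^{-2}$, and the $W_Y$ are supported in $\{\frac12\le|\lambda|\le2\}$ and have uniformly bounded derivatives. By Lemma \ref{ridge}, each $Y$ contributes $\lessapprox\zeta$ to the integral against $fh$.

The body $\{|\xi_0+s\xi_1+t\xi_2|\le1/Y_0,\ |\xi_k|\le4\text{ for }k\ge1\}$ contains the box \eqref{cover}, and $\Gamma$ has covolume $1/(pS)$. So each translate of this body contains $O(pS/Y_0)$ points of $\Gamma'$. The term with $V_0$ therefore contributes $O(p)$ for every $(s,t)$. This settles the row case.

\emph{The column case.} Let $W\ge0$ be as in Lemma \ref{ridge}, with $W(\lambda)\ge1$ for $\frac12\le|\lambda|\le3$. Then
$$1_\Omega(s,t)\le\sum_{u\in L'}W(u_o)V(u_a+Ssu_o)V(u_b+Stu_o)\prod_{k\ne o,a,b}V(u_k).$$
Let $\Gamma$ be the image of $L^*$ under $\eta\mapsto\xi=(-\eta_o/S,\ \eta_a,\ \eta_b,\ \text{the other }\eta_k)$. By Poisson summation the right side equals
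$$p\sum_{\xi\in\Gamma}\chi(\xi)\,\check W\bigl(S(\xi_0+s\xi_1+t\xi_2)\bigr)\prod_{k\ge1}\hat V(\xi_k),$$
where the character $\chi$ comes from the translation. The term $\xi=0$ contributes $O(p\int f\int h)$.

Order the coordinates of $L$ as $o,a,b,\dots$. Put $\tau=p/C$, with $C$ as in Lemma \ref{boxes}, and $\rho'=(\tau^{n-3}/S)^{1/3}$. Lemma \ref{boxes}(2) with $\gamma=(1/(S\rho'),1/\rho',1/\rho',\tau,\dots,\tau)$ gives (a) with $\rho=\tau\rho'$. In particular every nonzero term of the sum has $|\xi|_*\ge\rho$. Lemma \ref{boxes}(3) with $\gamma=(1/(S\kappa^2),\kappa^{-2},\kappa^{-2},\kappa^{-1},\dots,\kappa^{-1})$ gives (b). By Lemma \ref{ridge} with $Y=S$, the nonzero terms contribute $\lessapprox\zeta$.
\end{proof}

For Proposition \ref{cantor} we need some terminology. A \emph{tree} $\cT$ consists of an interval of some level $k\ge1$, its \emph{top}, together with a nonempty choice of subintervals of the next level (\emph{children}) for each of its intervals (\emph{nodes}). Dividing the mass equally among children defines a probability measure $\nu_\cT$. A \emph{thinning to level $\ell$} is a subtree with the same top, in which each node of level $<\ell$ keeps at least half of its children and the other nodes keep all of them. Thinning multiplies the conditional probability of a child, given its parent, by at most $2$.

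\begin{lemma}\label{prune}
Let $\cT$ have top of level $k<\ell$, and put $\nu=\nu_\cT$. Let $F$ be a union of intervals of level $\ell$ with $\nu(F)\le4^{-\ell}$. For $k+2\le I\le\ell$ let $F_I$ be a union of intervals of level $I$. Suppose that $\nu(F_I\mid U)\le1/64$ for every node $U\not\subset F$ of level $I-2$. Then there is a thinning to level $\ell$ whose nodes of level $\ell$ avoid $F$ and all the $F_I$.
\end{lemma}
\begin{proof}
Put $F_I=\emptyset$ for the other values of $I$. Keep a node $U$ of level $j\le\ell$ if its parent was kept and
$$\nu(F\mid U)<4^{j-\ell},\qquad U\cap F_j=\emptyset,\qquad\nu(F_{j+1}\mid U)\le1/8.$$
The top satisfies these conditions. By Markov's inequality, among the children of a kept node of level $<\ell$ the three conditions fail for proportions at most $1/4$, $1/8$ and $1/8$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cantor}]
A \emph{state} at time $k\ge8$ is a family of trees $\cT^\theta_k$, $\theta\in\Phi$, with tops of level $k$. Let $\nu^\theta_k$ be their measures and $P_k=\prod_\theta\nu_k^\theta$. At time $8$ we take the full trees under a cube in which $\cZ$ has relative measure at most $\delta$. To pass from time $k$ to time $k+1$ we choose a child of each top, and then thin the trees under these children to level $\ell_{k+1}$. Thus at time $k$ every node has kept a proportion at least $2^{-k}$ of its subintervals. Consequently, given a node, the law of its descendant two levels down has density at most $4^k$ with respect to the uniform law.

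\emph{The sets to be tracked.} Put $\cX_9=\cZ$ and $\cW_J=\emptyset$ for $J\le9$. For $J\ge10$ let $\cW_J$ be the union of the $\cE^{\theta\beta}_{IJ}$ with $I\in\{J,J+1\}$. At time $k=J-2$, condition (C1) and the density bound give
\begin{equation}\label{Wbound}
P_{J-2}(\cW_J)\le2D^2(\delta+16^k2^{-C_1J})\le4D^2\delta.
\end{equation}

At the same time we define a set $\cX_J=\bigcup_\theta\cX_J^\theta$. A point $z$ belongs to $\cX^\theta_J$ if, for some $\beta$ and some inner $(I,J)$ with $I\ge J+2$, the coordinate $z_\theta$ lies in a node $U$ of $\cT^\theta_k$ of level $I-2$ such that
\begin{equation}\label{exceptional}
\nu_k^\theta(\cE^{\theta\beta}_{IJ}\mid U)>2\delta.
\end{equation}
Here the coordinates other than $\theta$ are held at their values in $z$. The set $\cX_J^\theta$ has type $(\theta;\ell_J,J)$.

To estimate it, fix $U$ and the coordinates other than $\theta,\beta$. Let $U'$ be the top of $\cT_k^\beta$, and let $G\subset U'$ be the set of $z_\beta$ for which \eqref{exceptional} holds. Apply (C1) with $h=1_G$, and with $f$ equal to $4^{-k}$ times the relative density of $\nu^\theta_k(\cdot\mid U)$ at level $I$. This gives
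$$2\delta|G|\le\delta|G|+4^k2^{-C_1J}|U'|.$$
As $G$ is a union of intervals of level $J$, we get $\nu^\beta_k(G)\le\delta^{-1}16^k2^{-C_1J}$. Now integrate over $U$ and the other coordinates, and sum over $\theta,\beta,I$. If $C_1$ is large, then
\begin{equation}\label{Xbound}
P_{J-2}(\cX_J)\le2^{-(2D+5)J}.
\end{equation}

\emph{Choosing the children.} At time $k$, call a tuple of children of the tops \emph{allowed} if conditioning $P_k$ on the corresponding cube multiplies the probability of each of
$$\cW_k,\quad\cW_{k+1},\quad\cW_{k+2},\quad\cX_{k+1},\quad\cX_{k+2}$$
by at most $10$. By Markov's inequality at least half of the tuples are allowed. We use all the allowed tuples, each giving a state at time $k+1$.

\emph{Thinning.} Put $J=k+1$, fix an allowed tuple, and fix $\theta$. Let $F$ and $F_I$, for $J+2\le I\le\ell_J$, be the sections of $\cX_J^\theta$ and of $\bigcup_\beta\cE^{\theta\beta}_{IJ}$ over the chosen intervals in the other coordinates. (For $J=9$ the $F_I$ are empty.) We check the hypotheses of Lemma \ref{prune} for the tree under the chosen child, with $\ell=\ell_J\le2J$.

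For $J=9$ the set $F$ has measure at most $10\delta\le4^{-13}$. For $J\ge10$, since time $J-2$ there have been two choices of children and one thinning of $D$ trees over at most $2J$ levels. By \eqref{Xbound}, $F$ has measure at most
$$100\cdot2^{2DJ}\cdot2^{-(2D+5)J}\le4^{-2J}.$$

Let $U\not\subset F$ be a node of level $I-2$. If $(I,J)$ is inner, \eqref{exceptional} fails for every $\beta$, and there has been one thinning since time $J-2$. So $F_I$ has conditional probability at most $8D\delta$ in $U$. If $(I,J)$ is outer, then $I-1>\sqrt2J-3.83$. A thinning at time $j$ has removed nodes of level $I-1$ or $I$ only if $\sqrt2j+1\ge I-1$, which forces $j\ge J-3$. So these two levels have been thinned at most three times, and (C2) bounds the conditional probability by $64D\delta$. For small $\delta$ both bounds are at most $1/64$. We define $\cT_J^\theta$ by Lemma \ref{prune}.

\emph{Conclusion.} Consider a point lying in all the cubes along a branch of the construction. By the thinnings it avoids $\cZ$ and all $\cE^{\theta\beta}_{IJ}$ with $I\ge J+2$. The set $\cW_J$ is a union of cubes of level $J+1$. Each of the three steps from time $J-2$ to time $J+1$ multiplies its probability by at most $10\cdot4^D$. We take $\delta$ so small that $4D^2\delta(10\cdot4^D)^3<1$. Then \eqref{Wbound} gives $P_{J+1}(\cW_J)<1$, so the cube chosen at time $J+1$ avoids $\cW_J$.

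Each state at time $k$ has at least $2^{-Dk-1}2^{D(t_{k+1}-t_k)}$ successors, with distinct cubes. Dividing mass equally among them gives a measure on the branches for which a cube of level $j$ has mass $\ll_Q2^{Dj^2-Dt_j}=2^{-D(1-1/Q)t_j}$. As $Q>D$, this bound shows that the branches whose limit has a dyadic rational coordinate have measure zero. Every other limit lies in all the half-open cubes of its branch. Let $\gm$ be the distribution of the limit.
\end{proof}

\section{Grids that are admissible}\label{grids}
Put $n=d+1$. To $y\in Y_d$ we attach, as in \cite{Sh}, the lattice
$$\tau_y=\{(w,q):q\in\bZ,\ w\in qy\}\in X_n.$$
We repeat the construction of \S3 inside this family. Two points need attention. Only the roots $(k,l)$ with $k\ne n$ are available. Moreover, the vectors with $q=0$ have product zero, so \eqref{sparse} fails for boxes which are thin in the last direction.

\begin{proof}[Proof of Theorem \ref{thmY}]
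Let $\Phi$ consist of the $D=d^2$ roots $(k,l)$ with $k\ne n$. The last row of $g(z)$ is $(0,\dots,0,1)$, so the vectors of $\Lambda(z)$ have $v_n\in2\bZ$. In \eqref{goal} we replace $|N(v)|$ by
$$N_+(v)=\max(1,|v_n|)\,|v_1\cdots v_d|.$$
We keep only the sites with $i_n\le r$, that is, $b_n\ge1$. Step 1 is unchanged, if we set $i_n^0=r$ when $v_n=0$. Since $T>r$ we have $a\ne n$, so $\theta\in\Phi$. We define $T_2,I,J$ as before.

In Step 2 the last row of $M$ is now fixed. To compensate, when $o\ne n$ only $O(2^{nr-i_n})$ vectors $v$ occur, because $|v_n|\ll b_n$. So the bound $O(p_r)$ is unchanged.

For a good cell, \eqref{sparse} now holds under the additional condition
\begin{equation}\label{thick}
\gamma_nb_n\ge1.
\end{equation}
It remains to choose $\beta$ and the cells for the sites with $J\ge10$, and to prove the estimates of Step 4. Let $m=\lfloor QJ/2\rfloor$ as before, and $m'=\lfloor\eta m\rfloor$ for a small constant $\eta=\eta(n)>0$.

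\emph{Case 1: $b_n\ge2^{m'}$.} We carry out Steps 3 and 4 with $m'$ in place of $m$. The boxes in the definition of sparseness have $\gamma_n\ge2^{-m'}$, so they satisfy \eqref{thick}. The root given by \eqref{rule} lies in $\Phi$. Indeed, if $b=n$, then $i_k\le r$ for all $k\ne a$. Hence $T>2r$ and $T-i_{o'}>r\ge i_b$, so the rule selects $(a,o')$.

\emph{Case 2: $b_n<2^{m'}$.} Put $\epsilon_n=r-i_n\in[0,m')$. As $r\asymp QJ^2$, we have $o\ne n$. We take $S=2^m$ and apply Proposition \ref{bilinear} in $\bR^d$ to
$$L_0=\{u\in L:u_n=0\}.$$
Its covolume is $\asymp b_n/p_r$. Taking $\gamma_n=1$ in \eqref{sparse} and \eqref{thick} shows that $L_0$ satisfies \eqref{sparse} in dimension $d$. The points of $L$ with $|u_n|\le3$ lie in $O(b_n)$ translates of $L_0$. If $\eta$ is small, then $S$ exceeds the required power of $b_n/p_r$. When we sum over the translates, the main terms add up to $O(p_r)$ and the error terms to $O(2^{m'}S^{-\kappa_0})=O(S^{-\kappa_0/2})$. This proves the estimate of Step 4 for outer pairs, with any choice of $\beta\ne\theta$. For inner pairs it proves \eqref{onesite}, with $\kappa_0/2$ for $\kappa_0$, provided that $d\ge3$ and that $\beta$ can be chosen by \eqref{rule} among the first $d$ indices with $T_\beta-m\ge t_{J-2}$. We check these two points.

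If $d=2$, then $T=2r+\omega(r)+\epsilon_n$ and $T_2=r+\omega(r)+2\epsilon_n$. Hence $T\ge2T_2-m>2t_{J-2}$, and $(I,J)$ is outer.

If $d\ge3$, redefine $b,o'$ using only the indices in $\{1,\dots,d\}\setminus\{o,a\}$, which we call middle indices. Put $T_2'=\max(i_b,T-i_{o'})$, so that $T_2=\max(T_2',i_n,T-i_n)$. Put $y_k=i_k-r$. Then $y_o=-r$ and $\sum_{k\le d}y_k=\omega(r)+\epsilon_n$.
\begin{itemize}
\item If $i_b<i_n$, all the middle $y_k$ are negative. Hence $T-i_{o'}=y_a-y_{o'}\ge r\ge i_n$.
\item If $i_{o'}>i_n$, all the middle $y_k$ exceed $-m'$. Hence $y_a\le r+O(\omega(r)+m')$, and so $T-i_n\le i_b+O(\omega(r)+m')$.
\end{itemize}
It follows that $T_2'\ge T_2-O(\omega(r)+m')\ge T_2-m$, for $\eta$ small and $Q$ large. The rule \eqref{rule} now gives a root with $T_2-2m\le T_\beta\le T_2$. So $T_\beta-m\ge T_2-3m\ge t_{J-2}$, as required.

The count of the sites is unchanged, and Proposition \ref{cantor} applies. As in Step 5, we obtain a set of matrices $M(z)$ of dimension at least $d^2(1-1/Q)$. After rescaling the first $d$ rows, each $M(z)\bZ^n$ becomes $\tau_y$ for a grid $y$, and this grid is $(d-1)$-admissible because $n-2=d-1$. The action of $A_d$ contributes $d-1$ further dimensions. Finally, right multiplication by the dense subgroup $SL_d(\bQ)\ltimes\bQ^d$ preserves admissibility, so every open set contains admissible grids of full dimension.
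\end{proof}

We close with two questions suggested by the theorems.

\begin{problem}
Is there a lattice in $X_3$ which is $\lambda$-admissible for some $\lambda<1$ and whose $A_3$-orbit is not compact?
\end{problem}
\begin{problem}
Does Theorem \ref{thmX} have an analogue for arbitrary shrinking targets, and for Weyl chamber flows on other quotients of higher rank? Proposition \ref{cantor} is general, but Proposition \ref{bilinear} uses the fact that the target is defined by lattice points.
\end{problem}

\section{Appendix}
We use van der Corput's derivative test \cite[Theorems 5.9, 5.11, 5.13]{Ti}. Let $j\ge2$ and $R=2^{j-1}$. If $\phi$ is real and smooth on $[0,K]$, $K\ge1$, and $|\phi^{(j)}|\asymp\mu$ there, then
\begin{equation}\label{vdc}
\frac1K\Bigl|\sum_{0<k\le K}e(\phi(k))\Bigr|\ll\mu^{1/(2R-2)}+K^{-2/R}\mu^{-1/(2R-2)}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{ridge}]
We treat the part of $W$ supported in $[\frac14,4]$; the other part is handled in the same way. Write $\mathcal I(\xi)$ for the double integral in the statement. If $\max(|\xi_1|,|\xi_2|)\ge|\xi|_*/4$, we integrate first in the corresponding variable. Otherwise we use the decay of $\check W$. In both cases
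\begin{equation}\label{trivial}
\mathcal I(\xi)\ll\frac1{Y|\xi|_*}.
\end{equation}
On the support of $A$ we also have $\mathcal I(\xi)\ll(Y|\xi_0|)^{-3}$ when $|\xi_0|\ge16$. By (a), a box whose first three sides are $x_0,x_1,x_2\ge\rho$ and whose other sides are bounded contains $\lessapprox Sx_0x_1x_2$ points of $\Gamma'$.

\emph{Degenerate terms.} The terms with $|\xi_0|\ge16$ contribute $\lessapprox S/Y^3\le S\zeta/Y$. Consider the other terms with $\min(|\xi_1|,|\xi_2|)\le2\zeta$ and $|\xi|_*\asymp x$. There are $\lessapprox Sx^2\zeta$ of them, so by \eqref{trivial} they contribute $\lessapprox Sx\zeta/Y$. Summing over dyadic $x\ll1$ gives $\lessapprox S\zeta/Y$. We may thus replace $A$ by a function $A_1$ of $\xi$, with Lipschitz constant $O(1/\zeta)$, supported where $|\xi_0|\le17$ and $|\xi_1|,|\xi_2|\ge\zeta$. The restriction $|\xi|_*\ge\rho$ is then vacuous.

\emph{Averaging along $w$.} Put $K=\lfloor\kappa^{-7/8}\rfloor$, $\Delta=\kappa^{1/8}\le\zeta^{16}$ and $\xi^k=\xi+kw$. For $0<k\le K$ we have $\|kw\|\lessapprox\Delta$. Since $w\in\Gamma$, our sum equals
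$$\sum_{\xi\in\Gamma'}\frac1K\sum_{0<k\le K}A_1(\xi^k)\chi(\xi^k)\mathcal I(\xi^k).$$
Only $\lessapprox S$ points $\xi$ contribute. They are bounded and satisfy $|\xi_1|,|\xi_2|\ge\zeta/2$. By \eqref{trivial}, replacing $A_1(\xi^k)$ by $A_1(\xi)$ costs $\lessapprox S\Delta/(Y\zeta^2)$. So it suffices to show, for each such $\xi$, that
\begin{equation}\label{pencil}
\frac1K\sum_{0<k\le K}\chi(w)^k\,\mathcal I(\xi^k)\lessapprox\frac\zeta Y.
\end{equation}

\emph{A pencil of lines.} The lines $\xi_0^k+s\xi_1^k+t\xi_2^k=0$ all pass through one point $(s_*,t_*)$, where
$$s_*=-\frac{w_0\xi_2-w_2\xi_0}{w_1\xi_2-w_2\xi_1}.$$
By (b), $s_*+3\lessapprox\kappa/\zeta$. Hence $s-s_*\in[1,5]$ for $s\in[-1,1]$. Put
$$F(\lambda)=\int f(s)e\bigl(\lambda Y\xi_1(s-s_*)\bigr)ds,\qquad G(\lambda)=\int h(t)e\bigl(\lambda Y\xi_2(t-t_*)\bigr)dt.$$
By Plancherel's theorem, $\|F\|_2$ and $\|G\|_2$ are $O((Y\zeta)^{-1/2})$. Let $\alpha_k=\xi_1^k/\xi_1$ and $\alpha'_k=\xi_2^k/\xi_2$. Both differ from $1$ by $\lessapprox\Delta/\zeta$, and
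$$\mathcal I(\xi^k)=\int W(\lambda)F(\alpha_k\lambda)G(\alpha_k'\lambda)\,d\lambda.$$
Substitute $\lambda/\alpha_k'$ for $\lambda$ and use that $W$ is Lipschitz. Up to an error $\lessapprox\Delta/(Y\zeta^2)$, we get
$$\mathcal I(\xi^k)=\int W(\lambda)F(\lambda\alpha_k/\alpha_k')G(\lambda)\,d\lambda.$$
Let $\psi$ be a fixed smooth compactly supported function equal to $1$ on $[-2,2]$, and put $\Psi(x)=\psi(x)F(e^x)$. Then $\|\Psi\|_2\ll(Y\zeta)^{-1/2}$. Apply the Cauchy--Schwarz inequality and then Plancherel's theorem in the variable $x=\log\lambda$. Apart from the error above, the left side of \eqref{pencil} is
\begin{equation}\label{mellin}
\ll(Y\zeta)^{-1/2}\Bigl(\int|\hat\Psi(\tau)|^2|\Sigma(\tau)|^2d\tau\Bigr)^{1/2},
\end{equation}
where
$$\Sigma(\tau)=\frac1K\sum_{0<k\le K}\chi(w)^k\,e\bigl(\tau\log(\alpha_k/\alpha'_k)\bigr).$$

We have
$$\hat\Psi(\tau)=\int f(s)\int\psi(x)\,e\bigl(Y\xi_1(s-s_*)e^x-\tau x\bigr)\,dx\,ds.$$
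Since $s-s_*\in[1,5]$, the phase is non-stationary unless $|\tau|\asymp Y|\xi_1|$. Outside this range, two integrations by parts give $\hat\Psi(\tau)\ll(Y|\xi_1|+|\tau|)^{-2}$. These $\tau$ contribute $O((Y\zeta)^{-2})=O(\zeta/Y)$ to \eqref{mellin}, because $Y\ge\kappa^{-1}\ge\zeta^{-3}$.

Now let $|\tau|\asymp Y|\xi_1|$. Choose $j$ with $\kappa^{3/2}<Y\kappa^j\le\kappa^{1/2}$. Then $2\le j\le n+4$. The phase in $\Sigma(\tau)$ is a linear function of $k$ plus
$$\tau\log(1+kw_1/\xi_1)-\tau\log(1+kw_2/\xi_2).$$
Here $w_1\asymp\kappa$ and $w_2/\xi_2\lessapprox\kappa^2/\zeta$, so the first logarithm dominates. The $j$-th derivative therefore has size $\mu=Y\kappa^j|\xi_1|^{1-j}$, and $\kappa^{3/2}\ll\mu\ll\kappa^{1/4}$. By \eqref{vdc}, with $2\le R\le2^{n+3}$,
$$\Sigma(\tau)\ll\kappa^{\frac1{8R}}+\kappa^{\frac7{4R}-\frac3{4R-4}}\ll\kappa^{\frac1{8R}}\le\zeta^2.$$
These $\tau$ contribute $O(\zeta^2/(Y\zeta))$ to \eqref{mellin}. This proves \eqref{pencil}.
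\end{proof}

\end{document}
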